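# Deconfined Fermions and Deconfined Coherence: An Exact Solution for Two Luttinger Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong and Clarke argued that single particle hopping between Luttinger liquids is relevant but intrinsically incoherent when the anomalous exponent lies in the range $1/4<\alpha<1/2$. Their argument is of second order in the hopping and involves the electrons at one Fermi point. We solve the corresponding model, two chains coupled by uniform hopping of right movers, for every $0<\alpha<1/2$. The model maps exactly onto a gas of mobile two level systems in a common ohmic bath. The strength of the bath is $\alpha$, half the value suggested by second order theory, so coherence persists until the hopping ceases to be relevant. We obtain the scattering theory and the ground state, with closed formulas for the splitting of the Fermi points, the low energy velocities and the response to a magnetic flux. The splitting is nonzero and analytic in $\alpha$ throughout. It is also found for electrons with spin, when the spin and charge velocities are equal.

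## I. Motivation

The cuprates and several organic conductors are metallic within their planes and show little sign of band motion between them. Clarke, Strong and Anderson [1] proposed that this reflects a fixed point at which the transverse hopping $t_\perp$ is relevant, yet histories containing transverse hops do not interfere.

Strong and Clarke [2] developed the proposal for two Luttinger liquids. They compared the second order response to $t_\perp$ with that of an ohmic two level system (TLS) [3], and concluded that coherence is lost for $\alpha>1/4$, although the hopping is relevant up to $\alpha=1/2$. They gave two signatures of the incoherent phase. The number difference $\delta N$ between the chains should not oscillate, and the Fermi surface should not split. They also argued that the threshold cannot be as high as $1/2$, and they doubted that uniform hopping could be mapped onto the TLS.

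Both signatures concern scales at which the expansion in $t_\perp$ has failed, so a nonperturbative solution is needed. We give one here. We find that an exact mapping onto the TLS exists, that the threshold is $\alpha=1/2$, and that the Fermi surface is split at every smaller $\alpha$ by a calculable amount.

## II. A Solvable Model of Coupled Luttinger Liquids

We take two spinless Luttinger liquids with velocity $v=1$ and $2\alpha=\frac12(K_\rho+K_\rho^{-1}-2)$, and couple their right movers:

$$H=H_1+H_2+t_\perp\int dx\,(\psi_{R1}^\dagger\psi_{R2}+{\rm h.c.}).\tag{1}$$

The argument of Ref. [2] uses only the spectral functions at this Fermi point, so it applies unchanged to Eq. (1). The model describes two wires in which a density difference and a magnetic field tune the right Fermi points into resonance and the left ones far out of it, as in momentum resolved tunneling [4].

Let $u=t-x$ and $\tau=t+x$. We define a short distance length $\ell$ by the asymptotic form of the decoupled propagator,

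$$\langle\psi_R(x,t)\psi_R^\dagger(0,0)\rangle=\frac{\ell^{2\alpha}}{2\pi\,(iu)^{1+\alpha}(i\tau)^{\alpha}},\tag{2}$$

and work in the scaling limit, $\ell\to0$ at fixed $\lambda=t_\perp\ell^{2\alpha}>0$. The total charge mode decouples. In terms of the chiral bosons of the relative mode, the hopping is

$$\frac{\lambda}{2\pi}\int dx\,(V_++V_-),\qquad V_\pm=e^{\pm ia\phi(u)}e^{\pm ib\bar\phi(\tau)},\qquad a^2=2+2\alpha,\quad b^2=2\alpha.\tag{3}$$

Here $e^{iq\phi}$ creates charge $q$ and has the two point function $(iu)^{-q^2}$. The conformal weights of $V_\pm$ are $(1+\alpha,\alpha)$.

Coupled chains have been studied by perturbative renormalization [5], exact diagonalization [6] and functional renormalization [7]. These methods identify the crossover scale $\lambda^{1/(1-2\alpha)}$, but they do not control the flow beyond it at finite $\alpha$.

Two works are closer to ours. Cardy [8] studied a perturbation of conformal spin one in the chiral Potts model. He found an anisotropic scaling symmetry and infinitely many conserved charges, and explained how states can lie below the perturbative vacuum. Fendley and Nayak [9] mapped two spinless chains onto a chiral clock model and singled out Eq. (1) as a special case. They concluded that relevant hopping admits no gapless phase with an unsplit Fermi surface, and that qualitative conclusion is theirs. It draws on the expected phase diagram of the clock model and on exact results for the chiral Potts model, which corresponds to the single value $\alpha=1/3$. To our knowledge the spectrum, the scattering theory and the splitting have not been found for general $\alpha$.

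Our main result is that for all $0<\alpha<1/2$ the bonding and antibonding Fermi points are separated by $\Delta k_F$, where

$$\boxed{\left(\frac{\Delta k_F}{4}\right)^{1-2\alpha}=\frac{\lambda}{2}\,\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}\,(1+\alpha)^\alpha\,W^{1-\alpha}}\tag{4}$$

$$W=\frac{\Gamma(\frac12-\frac\xi2)\,\Gamma(1+\frac\xi2)}{\Gamma(\frac12+\frac\xi2)\,\Gamma(1-\frac\xi2)},\qquad \xi=\frac{\alpha}{1-\alpha}.$$

For example, $\Delta k_F\simeq4.24\lambda^2$ at $\alpha=1/4$ and $\Delta k_F\simeq11.1\lambda^3$ at $\alpha=1/3$. The relative mode stays gapless, with velocity $1-2\alpha$ in both directions.

The solution is exact in the usual sense of factorized scattering theory. We use published scattering data, stated where they are needed, and we take the Bethe–Yang equations to describe the thermodynamic limit. We do not attempt a mathematical construction of the field theory. Independent tests are given in Sec. VI.

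## III. Coherence and the Two Level System

This section collects known material in the normalization we need.

For any $\zeta>0$, a chiral boson has a basis of massless sine-Gordon particles [10]. These are solitons and antisolitons of charge $\pm\sqrt{(1+\zeta)/2\zeta}$, together with breathers if $\zeta<1$. In a gas of solitons with momenta $e^\theta$, the particle and hole densities obey $\rho+\rho_h=e^\theta/2\pi+K_\zeta*\rho$. We specify a kernel $K$ by its symbol $R(z)=1-\int K(\theta)e^{z\theta}d\theta$. For solitons,

$$R_\zeta(z)=\frac{\sin\frac{\pi(1+\zeta)z}{2}}{2\sin\frac{\pi\zeta z}{2}\cos\frac{\pi z}{2}}.\tag{5}$$

We will repeatedly solve $f-K*f=e^{\nu\theta}$ on a half line $\theta<B$, with the convolution restricted to that half line. Write $R(z)=1/[g(z)g(-z)]$, where $g$ is analytic and nonzero for ${\rm Re}\,z\ge0$ and $e^{-zB}g(z)\to1$. Then

$$\hat f(z)\equiv\int_{-\infty}^Bf(\theta)e^{z\theta}d\theta=\frac{g(z)g(\nu)}{z+\nu},\qquad f(B)=g(\nu).\tag{6}$$

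This is the Wiener–Hopf solution: the equation shows that $\hat f/g-g(\nu)/(z+\nu)$ is entire and decays, so it vanishes.

All our symbols are ratios of sines and cosines, so that

$$g(z)=R(0)^{-1/2}\Lambda^zF(z),\qquad \Lambda\propto e^B.$$

Each factor $\sin\pi xz$ of $R$ contributes $\Gamma(1+xz)$ to $F$, and each factor $\cos\pi xz$ contributes $\Gamma(\frac12+xz)/\sqrt\pi$. For Eq. (5),

$$F_\zeta(z)=\frac{\sqrt\pi\,\Gamma\big(1+\frac{(1+\zeta)z}{2}\big)}{\Gamma(1+\frac{\zeta z}{2})\,\Gamma(\frac12+\frac z2)}.\tag{7}$$

The ohmic TLS of strength $\alpha$ is

$$H_{\rm TLS}=\bar H_0+\mu\,(\sigma^+e^{ib\bar\phi(0)}+{\rm h.c.}),\tag{8}$$

where $\bar H_0$ is the Hamiltonian of $\bar\phi$. Its ground state is unique, and its excitations are the sine-Gordon particles with $\zeta=\xi$ [11,12]. Each particle passes the impurity with a phase that increases with its rapidity $\beta$. For solitons and antisolitons the derivative of the phase is $2\pi s(\beta-\ln T)$, where $s(\beta)=1/(2\pi\cosh\beta)$ and $T$ is the Kondo scale.

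We need $T$ and the ground state energy $E_0$ in terms of $\mu$. They follow from the matching method of Ref. [13]. The conserved soliton number is $b$ times the boson charge, minus $\alpha\sigma^z$. A chemical potential $A$ for it therefore biases the TLS by $2\alpha A$. At large $A$, perturbation theory gives the impurity energy

$$E(A)=-\alpha A-\mu^2\,\Gamma(1-2\alpha)(2\alpha A)^{2\alpha-1}+\dots,\tag{9}$$

with no constant term when $\alpha<1/2$.

In the particle basis the solitons fill a half line, with dressed energy $\epsilon-K_\xi*\epsilon=e^\beta-A$ and $\epsilon(B)=0$. Equation (6) gives $g(1)=Ag(0)$ and $\hat\epsilon=-Ag(0)g(z)/[z(z+1)]$. Since $E(A)-E_0=\int^B\epsilon(\beta)s(\beta-\ln T)\,d\beta$,

$$E(A)-E_0=-\frac{\alpha A}{\sqrt\pi}\int\frac{dz}{2\pi i}\,\frac{\Gamma\big(1+\frac{(1+\xi)z}{2}\big)\Gamma(\frac12-\frac z2)}{z(z+1)\,\Gamma(1+\frac{\xi z}{2})}\left(\frac{\alpha A}{\bar ZT}\right)^z .$$

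Here $\bar Z=\alpha F_\xi(1)$, and the contour lies in $0<{\rm Re}\,z<1$. Close it to the left and compare with Eq. (9). The pole at $z=0$ gives $-\alpha A$. The pole at $z=-1$ gives a constant, which must cancel $E_0$. The pole at $z=-2(1-\alpha)$ must give the $\mu^2$ term. Hence

$$\bar ZT=[\mu\,\Gamma(1-\alpha)]^{1+\xi},\qquad E_0=-\frac{\Gamma(\frac12-\frac\xi2)}{\sqrt\pi\,\Gamma(1-\frac\xi2)}\,\bar ZT=-T\tan\frac{\pi\xi}{2}.\tag{10}$$

Finally, Lesage and Saleur [12] showed that for $\alpha<1/2$ the polarization of an initially polarized TLS contains an oscillation. Its frequency $\Omega$ is proportional to $T$, and its damping rate $\Gamma_d$ obeys

$$\Omega/\Gamma_d=\cot(\pi\xi/2).\tag{11}$$

## IV. The Exact Connection to Fermionic Hopping

Multiply the hopping by smooth switching functions $f(u)\bar f(\tau)$ and consider its Dyson series. Two vertices with $\tau_1>\tau_2$ either have $t_1>t_2$ or are spacelike separated, in which case they commute. We may therefore order the series in $\tau$ instead of $t$.

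Coincident values of $\tau$ cause no ambiguity. The integral over a collapsing cluster of $n\ge2$ left moving vertices scales with a power of at least $n-1-\alpha n$, which is positive for $\alpha<1/2$. A cutoff can add contact terms, of dimension at most $2-n(1-2\alpha)$ at order $n$. The only such term generated by the $V_\pm$ and even under exchange of the chains is a constant.

Each $V_\pm$ is a function of $u$ times a function of $\tau$, and the ordering no longer constrains $u$. Using $dx\,dt=du\,d\tau/2$, the whole series becomes

$${\cal T}_\tau\exp\Big[-\frac{i\lambda}{4\pi}\int d\tau\,\bar f(\tau)\big(Q_+e^{ib\bar\phi(\tau)}+Q_-e^{-ib\bar\phi(\tau)}\big)\Big],\qquad Q_\pm=\int du\,f(u)e^{\pm ia\phi(u)}.$$

If $f$ has width $U$ and Fourier transform $\tilde f$, then

$$\|Q_\pm|0\rangle\|^2=\frac{1}{\Gamma(2+2\alpha)}\int_0^\infty|\tilde f(\omega)|^2\omega^{1+2\alpha}d\omega\propto U^{-2\alpha}.$$

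As $f\to1$, the $Q_\pm$ thus annihilate the right moving vacuum. This defines a stationary reference state, the analogue of Cardy's perturbative vacuum [8]. We measure energies from it. It will turn out not to be the ground state.

In this representation the generator $(H+P)/2$ of translations in $u$ is that of the free right movers. The generator of translations in $\tau$ is

$$\tfrac12(H-P)=\bar H_0+\frac{\lambda}{4\pi}\big(Q_+e^{ib\bar\phi(0)}+Q_-e^{-ib\bar\phi(0)}\big).\tag{12}$$

This is an impurity problem in which the entire right moving sector plays the part of the spin. Ordered exponentials of this type are familiar from the work of Bazhanov, Lukyanov and Zamolodchikov [14].

We now describe the right movers by sine-Gordon particles with $\zeta=1/\alpha$. There are no breathers. We call the solitons and antisolitons, which have charge $\pm a/2$, *kinks*. For this choice of $\zeta$ the $Q_\pm$ are the nonlocal charges of Bernard and LeClair [15], of Lorentz spin $1/\zeta=\alpha$. On kinks with momenta $p_j$ they act as

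$$Q_\pm=c\sum_jp_j^{\alpha}\,\sigma_j^\pm,\tag{13}$$

where each term also carries a phase that depends only on the kink charges.

To find $c$, apply $Q_-$ to a filled sea of positive kinks and compute the squared norm per unit length in two ways. By Eq. (6), the sea has $\hat\rho(z)=g(z)g(1)/[2\pi(z+1)]$. Flipping different kinks gives orthogonal states, so the squared norm is $c^2\hat\rho(2\alpha)$.

For the boson, the sea is a uniform charge density $a\hat\rho(0)/2$. It multiplies the correlator of $e^{\pm ia\phi}$ by $e^{i\kappa u}$, where

$$\kappa=\pi a^2\hat\rho(0)=2\Lambda Z,\qquad Z\equiv F_{1/\alpha}(1).$$

The squared norm is therefore also $\int du\,e^{i\kappa u}(iu+0)^{-2-2\alpha}=2\pi\kappa^{1+2\alpha}/\Gamma(2+2\alpha)$. Using $g(0)^2F_{1/\alpha}(2\alpha)=2\sqrt\pi\,\Gamma(1+\alpha)/\Gamma(\frac12+\alpha)$ and the duplication formula, we obtain

$$c=\frac{2\pi Z^\alpha}{\Gamma(1+\alpha)}.\tag{14}$$

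In the one kink sector, Eq. (12) is now precisely the TLS of Eq. (8), with $\mu=\lambda cp^\alpha/4\pi$. By Eq. (10), a kink whose TLS is in its ground state has energy and momentum

$$E=p-w_0p^\xi,\qquad P=p+w_0p^\xi,\tag{15}$$

$$w_0=\frac{\Gamma(\frac12-\frac\xi2)}{\sqrt\pi\,\Gamma(1-\frac\xi2)}\,m^{1-\xi}Z^\xi,\qquad m^{1-2\alpha}\equiv\frac{\lambda\,\Gamma(1-\alpha)}{2\,\Gamma(1+\alpha)}.$$

This already settles the dynamics of a single kink. A hop changes $\delta N$ by two and flips the kink, so $\delta N-\sigma^z$ is conserved. Thus $\delta N$ follows the TLS polarization, with $\tau$ as the time. A kink with $p\gg m$ moves at unit velocity, so $\tau$ advances as $2t$. Its Kondo scale $T\propto m(p/m)^\xi$ is also large compared with the scale $m$ on which the hopping rearranges the rest of the system.

By Eq. (11), $\delta N$ then has an oscillating component for every $\alpha<1/2$. At the threshold $\alpha=1/4$ proposed in Ref. [2], the ratio $\Omega/\Gamma_d$ is still $\sqrt3$.

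The mapping also shows why second order theory gives a different answer. The hopping spectral function at fixed momentum behaves as $\omega^{4\alpha-1}$, like that of a TLS of strength $2\alpha$. Only half of the anomalous exponent comes from the left movers, which the kink leaves behind as a bath. The other half comes from the right movers. It appears as the factor $p^\alpha$ in the tunneling amplitude, and since $p$ is conserved it causes no dissipation.

## V. The Splitting of the Fermi Surface

Since $\xi<1$, the energy (15) is negative at small $p$. The ground state therefore contains a finite density of kinks, and we need their scattering.

By Eq. (13), every sum $\sum_jp_j^k$ is conserved. Kinks can neither be produced nor exchange momentum, and the scattering factorizes. A screened kink has no internal state, so the two kink amplitude is a phase.

The Dyson series is invariant under $u\to e^{(1-\alpha)\chi}u$, $\tau\to e^{\alpha\chi}\tau$, which is Cardy's symmetry. The phase therefore depends only on the difference of the rapidities $\theta=\ln p$. We call its kernel $K$ and its symbol $R$.

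A left moving particle scatters from each kink as from a TLS with $\ln T=\beta_\theta\equiv\xi\theta+{\rm const}$. The densities $\rho$ of kinks and $\bar\rho$ of left moving solitons thus obey

$$\rho+\rho_h=\frac{P'(\theta)}{2\pi}+K*\rho-\xi\int s(\beta-\beta_\theta)\bar\rho(\beta)\,d\beta,\tag{16}$$

$$\bar\rho+\bar\rho_h=\frac{e^\beta}{2\pi}+K_\xi*\bar\rho+\int s(\beta-\beta_\theta)\rho(\theta)\,d\theta.\tag{17}$$

The two cross terms are the $\theta$ and $\beta$ derivatives of one phase, which must cancel in the total momentum. Antisolitons and breathers enter Eq. (16) in the same way, with their own positive kernels.

The unknown $K$ is fixed by a limit in which the answer is known. Fill all left moving soliton states below a fixed rapidity, and let $\lambda\to0$. Every TLS is then fully polarized by the bias. The kinks must become the free right moving particles of Sec. IV, all of one charge, with symbol $R_{1/\alpha}$.

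In the same limit $\beta_\theta\to-\infty$, so the response of $\bar\rho$ to the kinks follows from Eq. (17) on the whole line, with $\bar\rho_h=0$. Convolution with $s$ multiplies $e^{z\beta}$ by $1/(2\cos\frac{\pi z}{2})$. Substituting the response into Eq. (16) gives

$$R(z)+\frac{1}{4\cos^2\frac{\pi z}{2\xi}\;R_\xi(z/\xi)}=R_{1/\alpha}(z).$$

Put $x=\pi z/2\alpha$ and $y=\pi z/2$, so that $\pi z/2\xi=x-y$. Then

$$R(z)=\frac{\sin(x+y)}{2\sin x\cos y}-\frac{\sin y}{2\sin x\cos(x-y)}=\frac{\cos x}{2\cos y\cos(x-y)}.\tag{18}$$

This completes the scattering theory. We have $R(0)=1/2$ and

$$F(z)=\frac{\sqrt\pi\,\Gamma(\frac12+\frac{z}{2\alpha})}{\Gamma(\frac12+\frac z2)\,\Gamma(\frac12+\frac{z}{2\xi})}.\tag{19}$$

The kernel $K$ is positive. Indeed $1-R$ is the product of $1/(2\cos y)$ and $\cos(x-2y)/\cos(x-y)$. For imaginary $z$ both factors have positive Fourier transforms, the second because $1-2\alpha<1-\alpha$.

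To find the ground state, define the dressed energy on the whole line by

$$\epsilon-K*\epsilon_-=e^\theta-w_0e^{\xi\theta},\qquad\epsilon(B)=0,\tag{20}$$

where $\epsilon_-$ equals $\epsilon$ for $\theta<B$ and vanishes otherwise. The function $\epsilon'-\epsilon$ obeys the same equation with the positive source $(1-\xi)w_0e^{\xi\theta}$. Since $K\ge0$ and $\int K=1/2$, iteration shows that it is positive. Hence $\epsilon<0$ below $B$ and $\epsilon>0$ above $B$.

Combining Eqs. (16) and (20), the energy density of an arbitrary Bethe state is

$$e_0+\int_B^\infty\epsilon\rho\,d\theta+\int_{-\infty}^B|\epsilon|\rho_h\,d\theta+\int\bar\epsilon\bar\rho\,d\beta,\tag{21}$$

$$e_0=\frac1{2\pi}\int\epsilon_-P'\,d\theta,\qquad\bar\epsilon(\beta)=e^\beta+\xi\int s(\beta-\beta_\theta)|\epsilon_-|\,d\theta,$$

with a term like the last for each left moving species. Every term after $e_0$ is nonnegative. The ground state is therefore the kink sea $\theta<B$, with no left moving particles.

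By Eq. (6), the condition $\epsilon(B)=0$ reads

$$g(1)=w_0g(\xi)\equiv X,\tag{22}$$

and the solutions are

$$\hat\epsilon(z)=-\frac{(1-\xi)Xg(z)}{(z+1)(z+\xi)},\qquad2\pi\hat\rho(z)=Xg(z)\Big(\frac1{z+1}+\frac{\xi}{z+\xi}\Big).\tag{23}$$

To locate the Fermi points, let $B$ vary. Equation (6) gives the kink density $n=g(0)[g(1)+w_0g(\xi)]/2\pi$ and the momentum density

$$\hat\rho(1)+w_0\hat\rho(\xi)=\frac{[g(1)+w_0g(\xi)]^2}{4\pi}=\pi R(0)\,n^2.\tag{24}$$

Adding or removing one kink at $B$ thus changes the momentum by $\pm2\pi R(0)n=\pm\pi n$, at no cost in energy. A hole at $\theta=-\infty$ also costs no energy, and differs from a hole at $B$ by momentum $2\pi n$.

A right moving electron changes the $\phi$ charge by $\pm a/2$, so it changes the number of kinks by an odd integer. Its gapless momenta are therefore $k_F\pm\pi n$ and their odd harmonics. At $\alpha=0$ these two momenta are the bonding and antibonding Fermi points. The splitting is

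$$\Delta k_F=4\pi R(0)\,n=4X/g(0)=4\Lambda F(1).\tag{25}$$

From Eq. (19), $F(1)=Z/(1+\alpha)$ and $w_0F(\xi)=Wm^{1-\xi}Z^\xi$. Equation (22) therefore becomes

$$\frac{\Delta k_F}{4}=Wm^{1-\xi}\Big[(1+\alpha)\frac{\Delta k_F}{4}\Big]^\xi.$$

Solving this and using $(1-\xi)(1-\alpha)=1-2\alpha$ gives Eq. (4). The splitting, which Strong and Clarke proposed as the order parameter, is positive and analytic on $0<\alpha<1/2$. There is no transition at $\alpha=1/4$.

The ground state energy density follows from Eq. (23):

$$e_0=\frac{\hat\epsilon(1)+\xi w_0\hat\epsilon(\xi)}{2\pi}=-\frac{(1-2\alpha)\,\Delta k_F^2}{16\pi}.\tag{26}$$

The velocity of a kink excitation is $\epsilon'/2\pi\rho$. The transforms of numerator and denominator have the ratio

$$\frac{-z\hat\epsilon(z)}{2\pi\hat\rho(z)}=(1-2\alpha)\frac{z}{z+2\alpha}.$$

The limit $z\to\infty$ gives the velocity at the edge $B$,

$$v_*=1-2\alpha.\tag{27}$$

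The behavior at $\theta\to-\infty$ is set by the rightmost pole, $z=-\alpha$, where the ratio is $-v_*$. This pole also contributes a term $e^{(1-\alpha)\beta}$ to $\bar\epsilon$ and to Eq. (17), which dominates $e^\beta$ at low energy. All low energy left movers of the relative mode therefore have speed $v_*$ as well.

We can now include spin. Take $K_\sigma=1$, equal spin and charge velocities, and $2\alpha=\frac14(K_\rho+K_\rho^{-1}-2)$. The right moving factor of $V_\pm$ becomes $\sqrt2\,\eta\,e^{\pm ia'\phi}$, where $\eta$ is a Majorana fermion of the relative spin mode and $a'^2=1+2\alpha$. The weights are again $(1+\alpha,\alpha)$, so Eq. (12) holds.

The $Q_\pm$ are now the nonlocal charges of the supersymmetric sine-Gordon model. Its scattering matrix is the product of the sine-Gordon matrix with $\zeta=1/\alpha$ and that of tricritical Ising kinks, and the $Q_\pm$ act on the first factor as in Eq. (13) [16]. The second factor adds $s*r$ to the right side of Eq. (16), where the auxiliary density obeys $r+r_h=s*\rho$ [17]. Its holes add a positive term to Eq. (21), so $r_h=0$ in the ground state.

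Both kink kernels therefore gain the positive term $s*s$. The symbols $R_{1/\alpha}$ and $R$ become

$$\frac{\sin(x+2y)}{4\sin x\cos^2y}\qquad\text{and}\qquad\frac{\cos(x+y)}{4\cos^2y\cos(x-y)},$$

with factors

$$F^s_{1/\alpha}(z)=\frac{\pi\,\Gamma(1+z+\frac z{2\alpha})}{\Gamma(1+\frac z{2\alpha})\Gamma(\frac12+\frac z2)^2},\qquad F^s(z)=\frac{\pi\,\Gamma(\frac12+\frac z2+\frac z{2\alpha})}{\Gamma(\frac12+\frac z2)^2\,\Gamma(\frac12+\frac z{2\xi})}.$$

The norm computation of Sec. IV acquires a factor of two from the spin sum. It gives Eq. (14) with $Z=F^s_{1/\alpha}(1)/2=\pi(1+2\alpha)/4\alpha$. Also $F^s(1)=2Z/(1+2\alpha)$ and $F^s(\xi)=2^\xi F(\xi)$. Equations (22) and (25) then give Eq. (4) with the single replacement

$$(1+\alpha)^\alpha\;\to\;(1+2\alpha)^\alpha.\tag{28}$$

The Fermi surface is again split for every $\alpha<1/2$.

## VI. Independent Tests

The first test is ordinary perturbation theory in the interaction, which does not use integrability. Let $\gamma$ be Euler's constant. Since $\ln W=2\alpha\ln2+O(\alpha^2)$, Eq. (4) predicts

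$$\Delta k_F=2t_\perp\big[1+2\alpha\ln(e^\gamma t_\perp\ell)+O(\alpha^2)\big].\tag{29}$$

Take spinless chains in which only the right and left densities interact. The bare Fermi velocity is then $v_F=1+2\alpha$. The Fourier transform of Eq. (2) is

$$G(k,\omega)=\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}\,\frac{[(k^2-\omega^2)\ell^2/4]^\alpha}{\omega-k}.$$

To first order in $\alpha$, the self-energy of an isolated chain is therefore

$$\Sigma_0(k,\omega)=-2\alpha k+\alpha(\omega-k)\ln\big[(k^2-\omega^2)e^{2\gamma}\ell^2/4\big].$$

This is a single diagram, in which the electron emits a left moving density fluctuation. With hopping present, the symmetric fluctuation leaves the band unchanged and the antisymmetric one switches it. At momentum $k$ from its own Fermi point, a bonding electron thus has

$$\Sigma=\tfrac12\Sigma_0(k,\omega)+\tfrac12\Sigma_0(k+\Delta k_F,\omega).$$

The Fermi point condition is $v_F\Delta k_F/2-t_\perp+\frac12\Sigma_0(\Delta k_F,0)=0$. It reproduces Eq. (29), including the constant under the logarithm.

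Expanding the same $\Sigma$ in $k$ and $\omega$ gives an electron velocity $1-\alpha$. At this order that must be the mean of the total charge velocity and $v_*$, which confirms Eq. (27).

With spin, the hopping mixes $\eta$ with one Majorana component of the relative charge fermion, whose anomalous exponent is $4\alpha$. The Fermi point condition is $\Delta k_F^2[1-4\alpha\ln(e^\gamma\Delta k_F\ell/2)]=4t_\perp^2$. This again gives Eq. (29), as Eq. (28) requires.

The second test lies inside the disputed range. At $\alpha=1/3$, the weights of $V_\pm$ are those of the chiral perturbation of the four state chiral Potts model [8,9]. Equation (18) reduces to $1-R=1/(2\cos\pi z)$, so that $K(\theta)\,d\theta=s(\theta/2)\,d(\theta/2)$. The Bethe equations of the superintegrable four state lattice chain contain the two body factor $(v_j+iv_k)/(v_j-iv_k)$ [18]. The derivative of its phase has exactly this form, with the lattice root $v_j$ proportional to $T\propto e^{\theta/2}$.

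The third test concerns the constant $c$, which can be found by elementary algebra at special points.

- At $\alpha=0$, the $Q_\pm/2\pi$ are $SU(2)$ generators, so $c=2\pi$.
- At $\alpha=1/2$ they are supercharges. The operator product expansion gives $\{Q_+,Q_-\}=12\pi^2p$ without spin and $16\pi^2p$ with spin.
- At $\alpha=1$ without spin, $e^{2i\phi}$ is a free fermion bilinear $\psi\partial\psi$, and $c=4\pi$.

Equation (14) reproduces all of these values.

## VII. Coherence in a Magnetic Field

Strong and Clarke expected a state with confined coherence to be insensitive to flux passing between the chains, since such flux acts only through interference. We can compute this response for spinless chains.

An additional flux replaces $t_\perp$ by $t_\perp e^{i\delta x}$. Let $q$ and $\bar q$ be the charge densities of $\phi$ and $\bar\phi$, with energy density $\pi(q^2+\bar q^2)$. The phase is removed by the shift

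$$q=q'-\frac{\delta}{4\pi a},\qquad\bar q=\bar q'+\frac{\delta}{4\pi b}.$$

The conserved soliton density is $b\bar q-b^2q/a$. It vanishes if the number of left moving electrons on each chain is held fixed. In the shifted variables the soliton density is then

$$\bar n=-\frac{\delta}{4\pi}\,\frac{1+2\alpha}{1+\alpha}.$$

The shift changes the energy density by

$$\frac{\delta\,\bar n}{4\alpha}+\frac{\delta^2}{16\pi}\Big(\frac1{a^2}+\frac1{b^2}\Big)=-\frac{(1+2\alpha)\,\delta^2}{32\pi\alpha(1+\alpha)}.$$

For $\delta\to0$ the solitons lie deep inside the kink sea. Eliminating $\rho$ from Eqs. (16) and (17) gives them a symbol whose value at $z=0$ is $R_\xi(0)+1/[4R(0)]=(1+\alpha)/2\alpha$. As in Eq. (24), their energy density is $\pi v_*\bar n^2(1+\alpha)/2\alpha$. Adding the two contributions,

$$e(\delta)-e(0)\simeq-\frac{\alpha(1+2\alpha)}{1+\alpha}\,\frac{\delta^2}{8\pi}\qquad(\delta\to0).\tag{30}$$

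The coefficient is nonzero for every $0<\alpha<1/2$ and is independent of $t_\perp$, which sets only the range of flux over which Eq. (30) holds. For decoupled chains there is no such response.

These results are for two chains with one resonant Fermi point. If both Fermi points are resonant, two particle hopping is generated and can open a gap [5,9]. We have not solved that case, nor unequal spin and charge velocities, nor an array of chains. We have also not computed $\delta N(t)$ for a macroscopic initial imbalance, where kinks of different momenta may dephase.

For the model (1), the second order criterion of Ref. [2] predicts an incoherent phase with an unsplit Fermi surface for $1/4<\alpha<1/2$. The exact solution has no such phase: the Fermi surface is split whenever the hopping is relevant.

## References

[1] D. G. Clarke, S. P. Strong and P. W. Anderson, Phys. Rev. Lett. **72**, 3218 (1994).

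[2] S. P. Strong and D. G. Clarke, *Deconfined Fermions but Confined Coherence?*, arXiv preprint (August 1996).

[3] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).

[4] D. Carpentier, C. Peça and L. Balents, cond-mat/0103193; O. M. Auslaender *et al.*, Science **295**, 825 (2002).

[5] V. M. Yakovenko, JETP Lett. **56**, 510 (1992); A. A. Nersesyan, A. Luther and F. V. Kusmartsev, Phys. Lett. A **176**, 363 (1993).

[6] S. Capponi, D. Poilblanc and E. Arrigoni, Phys. Rev. B **57**, 6360 (1998).

[7] S. Ledowski and P. Kopietz, cond-mat/0608119 and cond-mat/0703540.

[8] J. L. Cardy, Nucl. Phys. B **389**, 577 (1993), hep-th/9210002.

[9] P. Fendley and C. Nayak, Phys. Rev. B **63**, 115102 (2001), cond-mat/0008157.

[10] A. B. Zamolodchikov and Al. B. Zamolodchikov, Ann. Phys. **120**, 253 (1979); P. Fendley, H. Saleur and N. P. Warner, Nucl. Phys. B **430**, 577 (1994).

[11] P. Fendley, Phys. Rev. Lett. **71**, 2485 (1993); F. Lesage, H. Saleur and S. Skorik, Nucl. Phys. B **474**, 602 (1996).

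[12] F. Lesage and H. Saleur, Phys. Rev. Lett. **80**, 4370 (1998), cond-mat/9712019.

[13] Al. B. Zamolodchikov, Int. J. Mod. Phys. A **10**, 1125 (1995); P. Fendley, A. W. W. Ludwig and H. Saleur, Phys. Rev. B **52**, 8934 (1995).

[14] V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, Commun. Math. Phys. **177**, 381 (1996); **190**, 247 (1997); **200**, 297 (1999).

[15] D. Bernard and A. LeClair, Commun. Math. Phys. **142**, 99 (1991).

[16] C. Ahn, D. Bernard and A. LeClair, Nucl. Phys. B **346**, 409 (1990).

[17] Al. B. Zamolodchikov, Nucl. Phys. B **358**, 497 (1991).

[18] G. Albertini, B. M. McCoy and J. H. H. Perk, Adv. Stud. Pure Math. **19**, 1 (1989); R. J. Baxter, J. Stat. Phys. **57**, 1 (1989).
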